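\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{\textbf{A}\hspace{-3pt}}

\newcommand{\Sset}{\mathsf{S}}
\newcommand{\Aset}{\mathsf{A}}
\newcommand{\Xset}{\mathsf{X}}
\newcommand{\PE}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Vs}{V^{\star}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\dev}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The sample complexity of exploration in discounted Markov decision processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
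\maketitle

\begin{abstract}
We study how many times a learner must behave suboptimally along a single trajectory of an unknown discounted Markov decision process. We give an algorithm that matches the lower bound of Lattimore and Hutter up to logarithmic factors, for arbitrary transition kernels and at every accuracy. This removes their assumption of two successors per state--action pair. Moreover, the leading term carries no logarithm of the horizon or of the accuracy. For polynomially small failure probabilities, and outside a polylogarithmic range of coarse accuracies, we thus obtain the minimax sample complexity up to a universal constant. The proof applies a second Poisson decomposition to the conditional variance of the estimation error, and combines it with a rule that discards overfitted samples.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Consider a Markov decision process (MDP) with $S$ states, $A$ actions, rewards in $[0,1]$ and discount factor $\gamma$. Put $X=SA$ and $\tau=1/(1-\gamma)$, and multiply all values by $1-\gamma$, so that they lie in $[0,1]$. A learner who does not know the transition kernel follows one infinite trajectory. Let $N_\eps$ be the number of times at which the value of its future behaviour is more than $\eps$ below the optimal value of the current state. A high-probability bound on $N_\eps$ is called a \emph{sample complexity of exploration}, or a PAC-MDP bound \cite{kakade,sll}. Lattimore and Hutter \cite{lh} showed that a bound holding with probability $1-\delta$ must be at least of order
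\begin{equation}
\label{eq:benchmark}
\frac{X\tau}{\eps^2}\log\frac1\delta=\frac{SA}{\eps_0^2(1-\gamma)^3}\log\frac1\delta\,,
\end{equation}
where $\eps_0=\tau\eps$ is the accuracy on the unnormalized scale. They matched \eqref{eq:benchmark} up to logarithms when each state--action pair has at most two possible successors, known in advance. For general kernels their bound is larger by a factor $S$, and they left the removal of the assumption as an open problem \cite[Section~6]{lh}. Later algorithms reach \eqref{eq:benchmark}, up to logarithms, when $\eps$ is polynomially small in $S$ \cite{zzj,ma}.

The purpose of this paper is to solve the problem for all $\eps$, and to remove the extra logarithms from the leading term. We construct an algorithm such that, for every kernel and all $\eps,\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}
\label{eq:intro}
N_\eps\le C X\tau\left\{\frac{L}{\eps^2}+\frac{\Lambda(\Lambda^2+L)}{\eps}\right\},
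\qquad L=\log\frac{64X^2}{\delta},\quad \Lambda=\log\frac{X\tau L}{\eps}\,,
\end{equation}
where $C$ is universal. Both terms are linear in $X$ and in $\tau$. If $\delta\le 1/X$ and $\eps\le\Lambda^{-3}$, the right-hand side is a constant multiple of \eqref{eq:benchmark}. We also show that the leading term adapts to the variance of the optimal value function.

There are two difficulties. First, the value function used by the learner is computed from the samples that are then used to evaluate it. A bound uniform over all functions costs a factor $S$. Second, the usual way of summing confidence widths loses logarithms of $\tau$ and $1/\eps$ even when this dependence is ignored.

Our starting point is the method of Durmus, Moulines, Naumov, Samsonov and Sheshukova \cite{dmnss} for Rosenthal inequalities. After a first Poisson decomposition, they decompose the resulting conditional variance once more. This leaves the true variance in the leading term and keeps the remainders homogeneous in the mixing time. Here the Bellman equation replaces the Poisson equation, and $\tau$ replaces the mixing time. We apply the second decomposition to the errors of two value functions, estimated from separate samples. It shows that their total variance is bounded by the quantity we wish to estimate, so that this variance can be absorbed. The new ingredient that makes the argument applicable is a test on the \emph{difference} of the two value functions. A pair that fails the test loses its samples, and we prove that this happens fewer than $X$ times.

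Section~\ref{sec:main} contains the algorithm and the upper and lower bounds. Earlier work is discussed in Section~\ref{sec:lit}, and two applications are given in Section~\ref{sec:apps}. Section~\ref{sec:proofs} starts with an outline of the argument and then gives the proofs. Appendix~\ref{app:aux} contains three elementary lemmas, and Appendix~\ref{app:const} lists the parameters of the algorithm.

\medskip
\noindent\textbf{Notation and definitions.}
The state and action sets are $\Sset$ and $\Aset$, and $\Xset=\Sset\times\Aset$. For a probability $p$ on $\Sset$ and $v:\Sset\to\mathbb R$, we write $pv=\sum_y p(y)v(y)$, $\Var_p(v)=p(v^2)-(pv)^2$ and $\osc(v)=\max v-\min v$. The law of the successor of $x=(s,a)$ is $P_x$, and
\[
\Var_x(v)=\Var_{P_x}(v),\qquad \D_xv=v(s)-\gamma P_xv\,.
\]
The trajectory is $x_t=(s_t,a_t)$, $t\ge0$. We set $\F_t=\sigma(x_0,\dots,x_{t-1},s_t)$ and $\PE_t=\PE[\,\cdot\mid\F_t]$. The symbol $\lesssim$ hides a universal constant. We use Ville's inequality: a nonnegative supermartingale $(M_t)$ satisfies $\PP(\sup_tM_t\ge b)\le\PE[M_0]/b$.

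\section{Main results}
\label{sec:main}
\subsection{Model and algorithm}
\label{sec:algo}
We work in the following setting.
\begin{assumption}
\label{ass:model}
The sets $\Sset$ and $\Aset$ are finite, with $X\ge2$. The learner knows $\gamma\in(0,1)$ and the reward $r:\Xset\to[0,1]$. The kernel $(P_x)_{x\in\Xset}$ is unknown and arbitrary.
\end{assumption}
No ergodicity is assumed and the trajectory is never reset. Unknown rewards are treated in Section~\ref{sec:rewards}. The optimal value function solves $\Vs(s)=\max_a\{(1-\gamma)r(s,a)+\gamma P_{s,a}\Vs\}$. For any algorithm, set
\[
\Delta_t=\Vs(s_t)-(1-\gamma)\PE_t\Big[\sum_{k\ge0}\gamma^kr(x_{t+k})\Big]\in[0,1],
\qquad N_\eps=\#\{t\ge0:\Delta_t>\eps\}\,.
\]
Put $\sigma^2(x)=\Var_x(\Vs)$, and define $\Sigma:\Sset\to[0,\infty)$ and $\vv$ by
\begin{equation}
\label{eq:Sigma}
\Sigma(s)=\max_a\{\gamma\sigma^2(s,a)+\gamma P_{s,a}\Sigma\},\qquad \vv=\max_s\Sigma(s)\,.
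\end{equation}
Thus $\vv$ is the largest total discounted variance of $\Vs$ that a policy can accumulate. Lemma~\ref{lem:variance} below shows that $\vv\le1$.

The algorithm takes $\eps,\delta\in(0,1)$ as inputs. With $L$ as in \eqref{eq:intro}, its parameters are
\begin{equation}
\label{eq:param}
\begin{gathered}
\kappa=2^{-14},\qquad J=\lceil\log_2(1/\eps)\rceil,\qquad \beta_j=2^{j-J}\kappa\quad(0\le j\le J),\\
\ell=100+\lceil4\log_2(X\tau L/\eps)\rceil,\qquad \bar m=2^\ell,\qquad \lambda=8(4\ell^2+L)/\kappa\,.
\end{gathered}
\end{equation}
For each pair $x$ the learner keeps a list of observed successors, initially empty. The entries are dealt in turn to three \emph{streams}, numbered $0,1,2$. The \emph{level} $m(x)$ is the largest $m\in\{0,1,2,4,\dots,\bar m\}$ such that the list has at least $3m$ entries. If $m(x)\ge1$, let $p_x^i$ be the empirical law of the first $m(x)$ entries of stream $i$. For $i\in\{1,2\}$ and $v\in[0,1]^\Sset$, define
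\begin{equation}
\label{eq:F}
F^i_x(v)=1\wedge\min_{0\le j\le J}\Big\{p^i_xv+4\beta_j\Var_{p^i_x}(v)+\frac{2(L+j)}{\beta_j\,m(x)}\Big\}\,,
\end{equation}
and put $F_x^i\equiv1$ if $m(x)=0$. By Lemma~\ref{lem:operator}, the system
\begin{equation}
\label{eq:fixed}
V^i(s)=\max_aQ^i(s,a),\qquad Q^i(x)=(1-\gamma)r(x)+\gamma F^i_x(V^i)
\end{equation}
is the fixed-point equation of a $\gamma$-contraction of $[0,1]^\Sset$. We work with its exact solution. Stream $0$ is used only in the statistic
\begin{equation}
\label{eq:test}
\mathsf T_x(v)=\max_{i\in\{1,2\}}\big\{|p^i_xv-p^0_xv|+\kappa\Var_{p^i_x}(v)\big\}-16\kappa\Var_{p^0_x}(v)\,.
\end{equation}
A pair $x$ \emph{fails} if $m(x)\ge1$ and $\mathsf T_x(V^1-V^2)>\lambda/m(x)$. At time $t$ the learner does the following, breaking ties in a fixed order.
\begin{enumerate}
\item It plays an action $a_t$ maximizing $Q^1(s_t,\cdot)\vee Q^2(s_t,\cdot)$, and appends $s_{t+1}$ to the list of $x_t$.
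\item If the level of $x_t$ has increased (a \emph{promotion}), it solves \eqref{eq:fixed} again. Then, as long as some pair fails, it empties the list of one such pair (a \emph{restart}) and solves \eqref{eq:fixed} again.
\end{enumerate}
The loop ends because a pair with an empty list cannot fail. In particular, no pair fails at the moment when an action is chosen.

\subsection{Upper bound}
Our main result is the following refinement of \eqref{eq:intro}, with the convention $0\log(1/0)=0$.
\begin{theorem}
\label{th:upper}
Assume \textbf{A}\ref{ass:model} and let $\eps,\delta\in(0,1)$. There is a universal constant $C$ such that, from any initial state and with probability at least $1-\delta$, the algorithm of Section~\ref{sec:algo} satisfies
\begin{equation}
\label{eq:upper}
\frac\eps2N_\eps\le\sum_{t\ge0}\Big(\Delta_t-\frac\eps2\Big)_+\le CX\tau\left\{\frac{\vv\,\{L+\log(1/\vv)\}}{\eps}+\Lambda(\Lambda^2+L)\right\}.
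\end{equation}
\end{theorem}
The proof is in Section~\ref{sec:proof-upper}. Since $\vv\le1$, the bound \eqref{eq:intro} follows. The algorithm does not need to know $\vv$. Outside the event of probability $\delta$, it solves \eqref{eq:fixed} only $O(X\Lambda)$ times over the whole trajectory.

\subsection{Lower bound and minimax order}
The lower bound requires a model of nontrivial size, and a horizon long enough to choose among all pairs.
\begin{assumption}
\label{ass:size}
$S\ge3$, $A\ge2$, $X\ge128$, $\tau\ge2\log_2S$, $\eps\le1/200$ and $\delta\le1/8$.
\end{assumption}
\begin{theorem}
\label{th:lower}
Assume \textbf{A}\ref{ass:size}. For every algorithm, possibly randomized, there is an MDP satisfying \textbf{A}\ref{ass:model} on which
\[
\PP\big(N_\eps>2^{-22}X\tau\eps^{-2}\log(1/\delta)\big)>\delta\,.
\]
\end{theorem}
The rate in Theorem~\ref{th:lower} is that of \cite[Theorem~15]{lh} and is not new. The example worked out there has four states. We give a short proof for general $S$ in Section~\ref{sec:proof-lower}, so that the range of parameters in the next statement is explicit.

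Let $N^\star$ be the smallest $N$ for which some algorithm satisfies $\PP(N_\eps>N)\le\delta$ on every MDP with the given $S$, $A$ and $\gamma$.
\begin{corollary}
\label{cor:minimax}
Assume \textbf{A}\ref{ass:size}, $\delta\le1/X$ and $\eps\le\Lambda^{-3}$. Then
\[
\frac{X\tau}{\eps^2}\log\frac1\delta\ \lesssim\ N^\star\ \lesssim\ \frac{X\tau}{\eps^2}\log\frac1\delta\,.
\]
Under \textbf{A}\ref{ass:size} alone, the same bounds hold with an additional factor $\Lambda^3$ on the right.
\end{corollary}
\begin{proof}
If $\delta\le1/X$, then $L\le4\log(1/\delta)$. If $\eps\le\Lambda^{-3}$, then $\eps\Lambda(\Lambda^2+L)\le2L$. In general, $L\lesssim\Lambda\log(1/\delta)$. Apply \eqref{eq:intro} and Theorem~\ref{th:lower}.
\end{proof}
Two questions about logarithms remain. We do not know whether the term $\log X$ in $L$ is needed when $\delta$ is a constant, nor whether the powers of $\Lambda$ are needed when $\eps>\Lambda^{-3}$.

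\section{Literature review}
\label{sec:lit}
We discuss the bounds closest to Theorem~\ref{th:upper} and the origin of the tools that we use. Rates are stated on the normalized scale and up to logarithms.

\textbf{Sample complexity of exploration.} Polynomial guarantees go back to \cite{ks,bt}. The criterion $N_\eps$ is due to Kakade \cite{kakade}; see \cite{sll} for an account. Among bounds that are linear in $X$, Szita and Szepesv\'ari \cite{ss} obtain $X\tau^4/\eps^2$, and Zhang, Zhou and Ji \cite{zzj} obtain $X\tau^{7/2}/\eps^2$. An unpublished bound $X\tau^2/\eps^2$ of Auer is reported in \cite{lh}. The optimal power of $\tau$ was reached in \cite{lh}, at the price of a factor $S$ for general kernels. It is also reached in \cite{zzj} for $\eps$ polynomially small in $X$ and $\tau$, and by Ma and Lee \cite{ma} with a remainder that is quadratic in $S$. To our knowledge, no earlier bound is linear in both $X$ and $\tau$ at every accuracy, and none matches \eqref{eq:benchmark} up to a constant.

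\textbf{Regret bounds.} A regret bound allows infinitely many $\eps$-suboptimal steps, and does not convert to an optimal PAC bound in general \cite{dlb}. For discounted problems, He, Zhou and Gu \cite{hzg} obtain the optimal leading term of the regret. Zamir, Zurek and Chen \cite{zzc} prove variance-dependent bounds, whose remainder contains the size of the support of $P_x$ and hence a factor $S$ in the worst case. Zhang, Chen, Lee and Du \cite{zcld} remove such terms for episodic models whose kernel changes at every step. We borrow their idea of a union bound over all possible histories of sample sizes. Their argument uses the independence of different steps, which is absent here.

\textbf{Generative models and reuse of samples.} When every pair can be sampled at will, the optimal rate was obtained in \cite{amk} and extended to coarser accuracies in \cite{aky,lwcgc}. Agarwal, Kakade and Yang \cite{aky} observed that one row of the kernel affects the value function through a single scalar. We use this in Lemma~\ref{lem:restart}. Alone it does not suffice along a trajectory, where sample sizes depend on the data. Comparing an estimate with a holdout, and paying only when the two disagree, is an idea of Dwork et al.\ \cite{dwork}. Our count of restarts is modelled on the analysis of resampling by Moser and Tardos \cite{mt}.

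\textbf{Variance recursions and confidence bounds.} The second decomposition of \cite{dmnss} has a long-standing counterpart in control, the Bellman equation for the variance \cite{sobel,amk}. Recursions over higher powers of the value function appear in \cite{lh,zjd}. Monotone variance bonuses were introduced in \cite{zjd}. The grid in \eqref{eq:F} follows the stitching of linear boundaries \cite{hrms}. The way in which we avoid logarithms when summing errors is related to the index of \cite{ab} and to the clipping argument of \cite{sj}.

\section{Applications}
\label{sec:apps}
\subsection{Ergodic and communicating models}
When the optimally controlled chain forgets its initial state quickly, its mixing time replaces the horizon in the leading term. Let $\mathrm K$ be the kernel of some optimal stationary policy. We say that it mixes in time $t_0\ge1$ if there is a probability $\pi$ with $|\mathrm K^n(s,B)-\pi(B)|\le4^{-\lfloor n/t_0\rfloor}$ for all $s$, $B$ and $n$. The diameter of the MDP is the maximum, over $s\ne s'$, of the smallest expected time needed to reach $s'$ from $s$.
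\begin{corollary}
Assume \textbf{A}\ref{ass:model}. Suppose that $\mathrm K$ mixes in time $t_0$, or that the diameter is at most $t_0$, where $t_0\ge1$. Then, with probability at least $1-\delta$,
\[
N_\eps\lesssim\frac{Xt_0(L+\log\tau)}{\eps^2}+\frac{X\tau\Lambda(\Lambda^2+L)}{\eps}\,.
\]
\end{corollary}
\begin{proof}
In the first case, summing the mixing bound gives $\osc(\Vs)\le8t_0/(3\tau)$. In the second, let $T$ be the hitting time of $s'$ under a fastest policy from $s$. Then $\Vs(s)\ge\PE[\gamma^T]\Vs(s')\ge\Vs(s')-t_0/\tau$. In both cases Lemma~\ref{lem:variance} gives $\vv\le1\wedge(8t_0/\tau)$. The function $y\mapsto y\{L+\log(1/y)\}$ increases on $(0,1]$, so the claim follows from \eqref{eq:upper}.
\end{proof}

\subsection{Unknown rewards}
\label{sec:rewards}
Suppose that $\gamma\ge1/2$ and that playing $x$ produces a reward in $[0,1]$ and a successor, with an unknown joint law depending only on $x$. Round each reward at random to a bit with the same conditional mean, and include past rewards and bits in $\F_t$. Consider the MDP on $\Sset\times\{0,1\}$ whose second coordinate stores the last bit and whose reward equals that coordinate. It satisfies \textbf{A}\ref{ass:model}. Its rewards are delayed by one step, so its suboptimality at time $t$ equals $\gamma\Delta_t$. Running the algorithm on it with accuracy $\gamma\eps$ gives \eqref{eq:intro} for the original problem, with another universal constant.

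\section{Proofs}
\label{sec:proofs}
\subsection{Outline of the proof technique}
Let $V\ge\Vs$ be a value function computed from empirical laws $p_x$ of size $m$, and put $W=V-\Vs$. Telescoping the Bellman equation bounds $\Delta_t$ by the expected discounted sum of the future errors. Apart from the bonus, these are
\[
(p_x-P_x)V=(p_x-P_x)\Vs+(p_x-P_x)W\,.
\]
Since $\Vs$ is deterministic, the first term is of order $\beta\sigma^2(x)+L/(\beta m)$ for every small $\beta$. It produces the leading term of \eqref{eq:upper}. Suppose that the second term is at most
\begin{equation}
\label{eq:wish}
\theta\,\Var_x(W)+\zeta/m
\end{equation}
for a small constant $\theta$. For a Markov kernel $\mathrm K$ and a function $h$, the identity behind \cite{dmnss} is
\[
\mathrm Kh^2-(\mathrm Kh)^2=(\mathrm Kh^2-h^2)+(h-\mathrm Kh)(h+\mathrm Kh)\,.
\]
The first bracket telescopes along the chain, and the second is controlled by the source term $h-\mathrm Kh$. For $h=W$, the source term consists of the errors and the losses that we are estimating. Hence the variance in \eqref{eq:wish} can be absorbed, and $\zeta$ enters only the remainder. The following discounted, one-sided form of the identity is what we need. Put $\psi(y)=2y-y^2$.

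\begin{lemma}
\label{lem:variance}
Let $u\in[0,1]^\Sset$, $x\in\Xset$ and $b\ge0$. If $\D_xu\ge-b$, then
\begin{equation}
\label{eq:second}
\gamma\Var_x(u)\le\D_x\psi(u)+2b\,.
\end{equation}
Moreover, $\vv\le1\wedge3\osc(\Vs)$.
\end{lemma}
\begin{proof}
For $x=(s,a)$ we have $\D_x\psi(u)=\psi(u(s))-\gamma\psi(P_xu)+\gamma\Var_x(u)$. On $[0,1]$ the function $\psi$ is concave, increasing and $2$-Lipschitz, and $\psi(0)=0$. Therefore $\gamma\psi(P_xu)\le\psi(\gamma P_xu)\le\psi(u(s))+2b$, which gives \eqref{eq:second}.

By monotonicity of \eqref{eq:Sigma}, any $f$ with $\D_xf\ge\gamma\sigma^2(x)$ for all $x$ dominates $\Sigma$. Since $\D_x\Vs\ge0$, we may take $f=\psi(\Vs)\le1$. If $B=\osc(\Vs)>0$, apply \eqref{eq:second} to $u=(\Vs-\min\Vs)/B$ with $b=(1-\gamma)/B$. This allows $f=B^2\psi(u)+2B\le3B$. If $B=0$, then $\vv=0$.
\end{proof}

It remains to obtain \eqref{eq:wish} with $\zeta$ polylogarithmic on average over the pairs. A uniform bound would give $\zeta$ of order $S$. We cannot test \eqref{eq:wish} directly, because $W$ is unknown. However, $V^1-V^2=W^1-W^2$ is observable, and $\Vs$ cancels from it. The test \eqref{eq:test} reduces the control of $(p_x^1-P_x)W^1$ to that of terms in which the empirical law and the function come from different streams. These are handled by a union bound. The learner plays greedily for $Q^1\vee Q^2$, so that both $W^1$ and $W^2$ can be absorbed along the same trajectory.

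\subsection{Proof of Theorem \ref{th:upper}}
\label{sec:proof-upper}
A subscript $t$ indicates the object in force when $a_t$ is chosen. Put $W^i_t=V^i_t-\Vs$ and
\[
e_t=\max_{i\in\{1,2\}}\big|F^i_{x_t,t}(V^i_t)-P_{x_t}V_t^i\big|,\qquad
\omega_t=\Var_{x_t}(W^1_t)+\Var_{x_t}(W^2_t)\,.
\]
Let $j_*$ be the largest $j\in\{0,\dots,J\}$ with $2^j\vv\le1$, and put $\beta_*=\beta_{j_*}$. Then $50\beta_*\vv\le50\beta_0\le\eps/8$.

We call $t$ \emph{optimistic} if $W^1_t,W^2_t\ge0$. We call $t$ a \emph{switch} if the visit at time $t$ causes a promotion. This depends only on the length of the list of $x_t$, so both properties are $\F_t$-measurable. Set $\xi_t=1$ if $t$ is a switch, and otherwise
\begin{equation}
\label{eq:xi}
\xi_t=\Big(e_t-\frac{\omega_t}{16}-50\beta_*\sigma^2(x_t)-\frac{\eps}{8\tau}\Big)_+\,.
\end{equation}

\begin{lemma}
\label{lem:drift}
There is an adapted process $(Z_t)$ with values in $[0,1]$ such that $Z_t\le\xi_t+\gamma\PE_tZ_{t+1}$ for all $t$, and $Z_t\ge(\Delta_t-\eps/2)_+/3$ at every optimistic time.
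\end{lemma}
\begin{proof}
At an optimistic time, put $\bar W_t=W^1_t\vee W_t^2$, $\Psi_t=\psi(W_t^1)+\psi(W_t^2)$ and
\[
\phi_t=\bar W_t-\tfrac1{12}\Psi_t-\tfrac43\big(50\beta_*\Sigma+\eps/8\big),\qquad
\Phi_t=\tfrac23\Delta_t+\phi_t(s_t)\,.
\]
Since $0\le\Psi_t\le4\bar W_t$, we have $-\eps/3\le\phi_t\le1$. Define $Z_t=(\Phi_t)_+/2$ at optimistic times and $Z_t=0$ otherwise. Then $Z_t\in[0,1]$ and the stated lower bound holds. The drift inequality is trivial if $t$ is a switch or is not optimistic.

In the remaining case the value functions do not change between $t$ and $t+1$. Drop the index $t$, write $\D=\D_{x_t}$, and let $g=\D\Vs-(1-\gamma)r(x_t)\ge0$. The definition of $\Delta_t$ gives
\begin{equation}
\label{eq:Delta}
\Delta_t=g+\gamma\PE_t\Delta_{t+1}\,.
\end{equation}
For both values of $i$ we have $V^i(s_t)\ge Q^i(x_t)$. For at least one, the choice of $a_t$ gives $(V^1\vee V^2)(s_t)=Q^i(x_t)$. Consequently,
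\begin{equation}
\label{eq:twosided}
\D W^i\ge-g-\gamma e\quad(i=1,2),\qquad \D\bar W\le-g+\gamma e\,.
\end{equation}
Lemma~\ref{lem:variance} and the first inequality give $\gamma\omega\le\D\Psi+4g+4\gamma e$. Also $\gamma\sigma^2(x_t)\le\D\Sigma$ and $\D1=1/\tau$. Inserting these relations in \eqref{eq:xi}, we get
\[
\tfrac34\gamma e\le\tfrac1{16}\D\Psi+\tfrac14g+\D\big(50\beta_*\Sigma+\eps/8\big)+\xi\,.
\]
With the second inequality in \eqref{eq:twosided}, this yields $\D\phi\le-\frac23g+\frac43\xi$. Adding $2/3$ of \eqref{eq:Delta} gives $\Phi_t\le\frac43\xi_t+\gamma\PE_t\Phi_{t+1}$. Take positive parts and divide by two.
\end{proof}

The second ingredient is proved in Section~\ref{sec:aux}.
\begin{lemma}
\label{lem:budget}
With probability at least $1-3\delta/4$, every time is optimistic and
\[
\sum_{t\ge0}\xi_t\lesssim X\Big\{\frac{L+j_*}{\beta_*}+\ell(\ell^2+L)\Big\}\,.
\]
\end{lemma}

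We can now conclude. By Lemma~\ref{lem:drift} and Lemma~\ref{lem:count}, with probability at least $1-\delta/4$,
\[
\sum_{t\ge0}Z_t\le\tau\Big\{4\sum_{t\ge0}\xi_t+2\log(8/\delta)\Big\}\,.
\]
On the event of Lemma~\ref{lem:budget}, the left-hand side is at least $\sum_t(\Delta_t-\eps/2)_+/3$. If $j_*<J$, then $2^{-j_*}<2\vv$ and $j_*\le\log_2(1/\vv)$. Since $\beta_0\ge\kappa\eps/2$, we obtain
\[
(L+j_*)/\beta_*\lesssim\vv\{L+\log(1/\vv)\}/\eps\,.
\]
If $j_*=J$, then $(L+j_*)/\beta_*\lesssim L+\ell$. Finally $\ell\lesssim\Lambda$, which proves the second inequality in \eqref{eq:upper}. The first is immediate.\qed

\subsection{Auxiliary lemmas for Theorem \ref{th:upper}}
\label{sec:aux}
For probabilities $p,P$ on $\Sset$, $v\in[-1,1]^\Sset$ and $\beta\in(0,1/10]$, let $\dev_\beta(p,P;v)$ be the smallest $z\ge0$ such that
\begin{equation}
\label{eq:dev}
\begin{gathered}
|pv-Pv|\le\beta\Var_P(v)+z,\\
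\beta\Var_p(v)\le2\beta\Var_P(v)+z,\qquad
\beta\Var_P(v)\le4\beta\Var_p(v)+z\,.
\end{gathered}
\end{equation}
Lemma~\ref{lem:dev} controls this quantity when $p$ is an empirical law and $v$ is deterministic.

The restarts of a pair divide its history into \emph{lives} $(x,c)$, $c=1,2,\dots$ We generate the trajectory from independent variables $Y(x,c,i,k)\sim P_x$, where $Y(x,c,i,k)$ is the $k$-th entry of stream $i$ in life $(x,c)$. The entry to be used at each time is determined by the past and has not been used before, so the trajectory has the correct law. Let $p^i_{x,c,m}$ be the empirical law of $Y(x,c,i,1),\dots,Y(x,c,i,m)$.

The \emph{record} of the algorithm is the sequence of its promotions and restarts, each labelled by the pair concerned. It is a word in an alphabet of $2X$ letters. Let $\mathcal W$ be the set of words in which no pair is promoted beyond $\bar m$, no pair at level $0$ is restarted, and every proper prefix contains fewer than $X$ restarts. In such a word at most $2X-1$ lives receive promotions, each at most $\ell+1$ times. Its length is therefore at most $n=3X\ell$, and
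\begin{equation}
\label{eq:words}
|\mathcal W|\le(2X+1)^n\le\exp(3X\ell^2)\,.
\end{equation}
A fixed word $w$ determines the current life and level of every pair. It thus defines functions $V^i(w)$ and $W^i(w)=V^i(w)-\Vs$ through \eqref{eq:fixed}, and determines which pairs fail, whether or not $w$ is the actual record. Note that $V^i(w)$ depends only on stream $i$ of the lives that are current in $w$.

\begin{lemma}
\label{lem:restart}
With probability at least $1-\delta/4$, the algorithm performs fewer than $X$ restarts.
\end{lemma}
\begin{proof}
Fix a word $w$, and a pair $x$ whose current life is $(x,c)$ and whose level is $m\ge1$. Let $\mathcal G$ be generated by the variables of all other lives. We first show that
\begin{equation}
\label{eq:loo}
\PP(x\text{ fails in }w\mid\mathcal G)\le q:=\exp(-3\ell^2-L)\,.
\end{equation}
For $b\in[0,1]$, let $V^i[b]$ solve \eqref{eq:fixed} with $F^i_x$ replaced by the constant $b$. It is $\mathcal G$-measurable. By contraction, $\|V^i[b]-V^i[b']\|_\infty\le\tau|b-b'|$. By uniqueness, $V^i(w)=V^i[b]$ for $b=F^i_x(V^i(w))$.

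Choose a deterministic grid of at most $4^\ell$ points that approximates $[0,1]$ within $1/(\tau\bar m)$. Then $V^1(w)-V^2(w)$ is within $2/\bar m$, in supremum norm, of a function $v=V^1[b_1]-V^2[b_2]$ with $b_1,b_2$ on the grid. These at most $16^\ell$ functions are $\mathcal G$-measurable. Put $u=4\ell^2+L$ and $z=u/(\kappa m)$. By Lemma~\ref{lem:dev}, outside an event of conditional probability $12\cdot16^\ell\rme^{-u}\le q$, we have $\dev_\kappa(p^i_{x,c,m},P_x;v)\le z$ for all of them and all three streams. In that case \eqref{eq:dev} gives, for $i=1,2$,
\[
|p^i_xv-p^0_xv|+\kappa\Var_{p^i_x}(v)\le4\kappa\Var_x(v)+3z\le16\kappa\Var_{p^0_x}(v)+7z\,.
\]
On $[-1,1]^\Sset$ a variance is $2$-Lipschitz in supremum norm, so $\mathsf T_x$ is $3$-Lipschitz. Hence
\[
\mathsf T_x(V^1(w)-V^2(w))\le7z+6/\bar m\le\lambda/m\,,
\]
which proves \eqref{eq:loo}.

Now fix $w\in\mathcal W$ with exactly $X$ restarts. Let $\mathfrak l_k$ be the life ended by its $k$-th restart. Let $E_k$ be the event that the corresponding pair fails in the prefix of $w$ preceding that restart. The life $\mathfrak l_k$ is never current again, so $E_{k+1},\dots,E_X$ do not depend on its variables. Conditioning on all other lives and using \eqref{eq:loo}, we get
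\[
\PP(E_k\cap\dots\cap E_X)\le q\,\PP(E_{k+1}\cap\dots\cap E_X)\,.
\]
Thus $\PP(E_1\cap\dots\cap E_X)\le q^X$. If the algorithm performs $X$ restarts, its record up to the $X$-th is such a word, and all the corresponding events occur. By \eqref{eq:words}, this has probability at most $|\mathcal W|q^X\le\rme^{-XL}\le\delta/4$.
\end{proof}

Let $\mathcal I=\{(0,1),(0,2),(1,2),(2,1)\}$. For $w\in\mathcal W$ and a life $(x,c)$, define
\[
\zeta_{x,c}(w)=\max_{(k,i)\in\mathcal I}\ \max_{w'\text{ prefix of }w}\ \sup_{m\ge1}\ m\,\dev_\kappa\big(p^k_{x,c,m},P_x;W^i(w')\big)\,.
\]
Here the prefixes include $w$ and the empty word. The lives \emph{begun in} $w$ are those that are current in some prefix of $w$.

\begin{lemma}
\label{lem:good}
Each of the following statements holds with probability at least $1-\delta/4$.
\begin{itemize}
\item[(i)] For all $x\in\Xset$, $c\le X$, $i\in\{1,2\}$, $0\le j\le J$ and $m\ge1$,
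\[
\dev_{\beta_j}(p^i_{x,c,m},P_x;\Vs)\le(L+j)/(\beta_jm)\,.
\]
\item[(ii)] For every $w\in\mathcal W$, the sum of $\zeta_{x,c}(w)$ over the lives begun in $w$ is at most $X\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dev}, statement (i) fails with probability at most $8X^2\sum_{j\ge0}\rme^{-L-j}\le\delta/4$.

For (ii), fix $w$ and $(k,i)\in\mathcal I$. Let $U_{x,c}$ be $\kappa$ times the term indexed by $(k,i)$ in the definition of $\zeta_{x,c}(w)$. Condition on stream $i$ of all lives. This fixes the at most $n+1$ functions $W^i(w')$. Since $k\ne i$, the variables $U_{x,c}$ are conditionally independent, and Lemma~\ref{lem:dev} bounds their conditional tails by $4(n+1)\rme^{-u}$. The conditional mean of $\exp(U_{x,c}/2)$ is therefore at most $4n+5\le\rme^\ell$. At most $2X$ lives are begun in $w$, so
\[
\PP\Big(\sum U_{x,c}>2(4X\ell^2+L)\Big)\le\exp(2X\ell-4X\ell^2-L)\le\exp(-3X\ell^2-L)\,.
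\]
A union bound over $\mathcal W\times\mathcal I$ has total probability at most $4\rme^{-L}\le\delta/4$. Outside this event, the sum in (ii) is at most $8(4X\ell^2+L)/\kappa\le X\lambda$.
\end{proof}

The next statement is deterministic. It turns the test into a bound of the form \eqref{eq:wish}.
\begin{lemma}
\label{lem:error}
Let $x$ be a pair at level $m\ge1$ that does not fail, and let $0\le j\le J$. Suppose that $\dev_\kappa(p^k_x,P_x;W^i)\le z$ for $(k,i)\in\mathcal I$, and that $\dev_{\beta_j}(p_x^i,P_x;\Vs)\le z_j:=(L+j)/(\beta_jm)$ for $i=1,2$. Put $\omega=\Var_x(W^1)+\Var_x(W^2)$. Then, for $i=1,2$,
\[
|F^i_x(V^i)-P_xV^i|\le25\{\beta_j\sigma^2(x)+z_j\}+\frac\omega{16}+800\Big(z+\frac\lambda m\Big)\,.
\]
\end{lemma}
\begin{proof}
Write $i'=3-i$, $p=p^i_x$, $p^0=p_x^0$, $P=P_x$ and $v=W^i-W^{i'}$. By \eqref{eq:dev},
\[
\kappa\Var_{p^0}(v)\le2\kappa\{\Var_{p^0}(W^1)+\Var_{p^0}(W^2)\}\le4\kappa\omega+4z\,.
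\]
Since $v=\pm(V^1-V^2)$ and $x$ does not fail,
\begin{equation}
\label{eq:pass}
|(p-p^0)v|+\kappa\Var_p(v)\le64\kappa\omega+64z+\lambda/m\,.
\end{equation}
Now use $V^i=\Vs+W^{i'}+v$ and $(p-P)v=(p-p^0)v+(p^0-P)v$. From \eqref{eq:dev} and $\beta_j\le\kappa$,
\begin{align*}
|(p-P)V^i|&\le\{\beta_j\sigma^2(x)+z_j\}+(\kappa\omega+z)+|(p-p^0)v|+(\kappa\omega+2z)\,,\\
4\beta_j\Var_p(V^i)&\le12\{2\beta_j\sigma^2(x)+z_j\}+12(2\kappa\omega+z)+12\kappa\Var_p(v)\,.
\end{align*}
By \eqref{eq:F}, we have $0\le F^i_x(V^i)-pV^i\le4\beta_j\Var_p(V^i)+2z_j$. Adding these bounds and using \eqref{eq:pass}, we obtain
\[
|F^i_x(V^i)-PV^i|\le25\beta_j\sigma^2(x)+15z_j+794\kappa\omega+783z+12\lambda/m\,.
\]
It remains to note that $794\kappa\le1/16$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:budget}]
We work on the intersection of the three events in Lemmas~\ref{lem:restart} and \ref{lem:good}. The complete record is then a word $w\in\mathcal W$ with fewer than $X$ restarts. There are at most $2X$ lives, all with $c\le X$, and the value functions in force at any time are those of a prefix of $w$.

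\emph{Optimism.} By Lemma~\ref{lem:good}(i) and \eqref{eq:dev}, for every pair at level $m\ge1$, every $j$ and $i=1,2$,
\[
P_x\Vs\le p_x^i\Vs+4\beta_j\Var_{p_x^i}(\Vs)+2(L+j)/(\beta_jm)\,.
\]
Hence $F^i_x(\Vs)\ge P_x\Vs$, and this also holds at level $0$. Lemma~\ref{lem:operator} gives $V_t^i\ge\Vs$ for all $t$.

\emph{One visit.} Suppose that $t$ is not a switch, and that $x_t=x$ is in life $(x,c)$ at level $m\ge1$. Put $L_*=L+j_*$ and
\[
h_x(m)=\Big(\min_{j_*\le j\le J}\Big\{m\beta_j\sigma^2(x)+\frac{L+j}{\beta_j}\Big\}-2m\beta_*\sigma^2(x)\Big)_+\,.
\]
Lemma~\ref{lem:error} applies for every $j$, with $z=\zeta_{x,c}(w)/m$. It gives
\begin{equation}
\label{eq:visit}
m\,\xi_t\le\Big(25h_x(m)+800\{\zeta_{x,c}(w)+\lambda\}-\frac{\eps m}{8\tau}\Big)_+\,.
\end{equation}

\emph{The top level.} Taking $j=j_*$ shows that $h_x(m)\le L_*/\beta_*\le L/\beta_0$. Moreover $\zeta_{x,c}(w)\le X\lambda$ and $\lambda\le2^{20}\ell^2L$. The positive terms in \eqref{eq:visit} thus sum to at most $2^{32}X\ell^2L/\eps$. On the other hand,
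\[
\bar m\ge\ell^22^{\ell/2}\ge2^{50}\ell^2(X\tau L/\eps)^2\,.
\]
Therefore $\xi_t=0$ for every visit at level $\bar m$.

\emph{Intermediate levels.} Put $y=m\beta_*^2\sigma^2(x)/L_*$. If $y\ge1$, the choice $j=j_*$ gives $h_x(m)=0$. If $y<1$, let $k$ be the largest integer in $\{0,\dots,J-j_*\}$ with $4^ky\le1$, and take $j=j_*+k$. Then
\[
m\beta_j\sigma^2(x)=2^ky\,L_*/\beta_*\le y^{1/2}L_*/\beta_*\,.
\]
If $j=J$, then $(L+j)/\beta_j=(L+J)/\kappa$. Otherwise $2^{-k}<2y^{1/2}$, and
\[
(L+j)/\beta_j\le(1+k)2^{-k}L_*/\beta_*\le2^{1-k/2}L_*/\beta_*\le3y^{1/4}L_*/\beta_*\,.
\]
In all cases $h_x(m)\le4y^{1/4}\one_{\{y<1\}}L_*/\beta_*+(L+J)/\kappa$. Since $y$ doubles from one level to the next,
\begin{equation}
\label{eq:geom}
\sum_{m\in\{1,2,4,\dots,\bar m/2\}}h_x(m)\le28L_*/\beta_*+\ell(L+J)/\kappa\,.
\end{equation}

\emph{Summation.} There are at most $3X\ell$ switches. Each life has at most three visits at level $0$, and $\xi_t\le1$ for these. It has at most $3m$ visits at a level $1\le m<\bar m$. By \eqref{eq:visit}, \eqref{eq:geom} and Lemma~\ref{lem:good}(ii),
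\[
\sum_{t\ge0}\xi_t\le3X\ell+6X+150X\Big\{\frac{28L_*}{\beta_*}+\frac{\ell(L+J)}\kappa\Big\}+2400\,\ell\,(X\lambda+2X\lambda)\,.
\]
The statement follows from $J\le\ell$ and $\lambda\lesssim\ell^2+L$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}
\label{sec:proof-lower}
We combine the waiting state of \cite{lh} with the binary tree used in \cite{joa}. Let $k\ge0$ be the largest integer with $2^{k+1}+1\le S$. The MDP has a waiting state $\ominus$, a rewarding state $\oplus$, and a complete binary tree of depth $k$. Any remaining states are unreachable. The reward is $1$ at $\oplus$ and $0$ elsewhere, and $s_0=\ominus$.

From $\ominus$ the process moves to the root with probability $1-\gamma$ and otherwise stays. From $\oplus$ it moves to $\ominus$ with probability $1-\gamma$ and otherwise stays. At an internal node, the action selects a child. The $M=2^kA\ge X/4\ge32$ pairs at the leaves are called \emph{arms}. Arm $i$ leads to $\oplus$ with probability $\mu_i$, and to $\ominus$ otherwise. Under $\PP_0$ all $\mu_i$ equal $1/2$. Under $\PP_i$ the value $\mu_i$ is raised to $1/2+\alpha$, where $\alpha=50\eps\le1/4$. By \textbf{A}\ref{ass:size}, $\gamma^{k+1}\ge1-(k+1)/\tau\ge1/2$.

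The Bellman equations at $\ominus$ and $\oplus$ give
\[
\Vs(\ominus)=\frac{\gamma\Vs(\mathrm{root})}{1+\gamma}\le\frac12,\qquad
G:=\Vs(\oplus)-\Vs(\ominus)=\frac{1-\Vs(\ominus)}{1+\gamma}\ge\frac14\,.
\]
Suppose that $s_t=\ominus$. Let $\nu$ be the time until the root is reached, and $I$ the next arm played. The numbers $q_t(i)=\PE_t[\gamma^\nu\one_{\{I=i\}}]$ are functions of the history that do not depend on $\mu$. They sum to $q=\gamma/(1+\gamma)\ge1/3$. Call $i$ the \emph{guess} at time $t$ if $q_t(i)>q/2$; there is at most one guess. Under $\PP_i$, compare the algorithm with the policy that plays arm $i$, and bound the value after the next arm by $\Vs$. If $i$ is not the guess, this gives
\begin{equation}
\label{eq:guess}
\Delta_t\ge\gamma^{k+1}\alpha G\,\{q-q_t(i)\}\ge\alpha/48>\eps\,.
\end{equation}

Let $n=\lfloor M\log(1/\delta)/(48\alpha^2)\rfloor\ge16$, and observe the trajectory until the outcome of the $n$-th arm played. Let $T$ be the time spent at $\ominus$ before that arm. Let $T_i$ be the number of these times with guess $i$, and $n_i$ the number of plays of arm $i$. The variable $T$ is a sum of $n$ independent geometric variables with mean $\tau$ and variance at most $\tau^2$. Hence $\PP_0(T<n\tau/2)\le4/n\le1/4$. By averaging, there is an arm $i$ for which the mean of $n_i/n+T_i/(n\tau)$ under $\PP_0$ is at most $2/M$. Markov's inequality gives $\PP_0(T_i>n\tau/4)\le8/M\le1/4$. Thus the event $E=\{T-T_i\ge n\tau/4\}$ satisfies $\PP_0(E)\ge1/2$.

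Each play of arm $i$ contributes $-\frac12\log(1-4\alpha^2)\le3\alpha^2$ to the relative entropy of $\PP_0$ with respect to $\PP_i$. By the chain rule and data processing,
\[
\tfrac12\log\{1/\PP_i(E)\}-\log2\le6\alpha^2n/M\le\tfrac18\log(1/\delta)\,.
\]
Therefore $\PP_i(E)\ge\delta^{1/4}/4>\delta$. Under $\PP_i$, inequality \eqref{eq:guess} shows that on $E$,
\[
N_\eps\ge n\tau/4>2^{-22}X\tau\eps^{-2}\log(1/\delta)\,.
\]
This proves the theorem.\qed

\appendix
\section{Auxiliary results}
\label{app:aux}
We first check that the optimistic Bellman operators are well behaved.
\begin{lemma}
\label{lem:operator}
The map $v\mapsto\big(\max_a\{(1-\gamma)r(s,a)+\gamma F^i_{s,a}(v)\}\big)_{s\in\Sset}$ is a monotone $\gamma$-contraction of $[0,1]^\Sset$ in supremum norm. This remains true if one $F^i_x$ is replaced by a constant in $[0,1]$. If $F^i_x(\Vs)\ge P_x\Vs$ for all $x$, then $V^i\ge\Vs$.
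\end{lemma}
\begin{proof}
The partial derivative of $pv+4\beta\Var_p(v)$ with respect to $v(y)$ is $p(y)\{1+8\beta(v(y)-pv)\}$. For $\beta\le1/8$ and $v\in[0,1]^\Sset$, these derivatives are nonnegative and sum to one. The function is therefore monotone and $1$-Lipschitz. Both properties are preserved by minima and maxima, and $F_x^i$ takes values in $[0,1]$. Under the last hypothesis, the iterates started at $\Vs$ increase, and they converge to $V^i$.
\end{proof}

The next lemma is a time-uniform Bernstein inequality.
\begin{lemma}
\label{lem:dev}
Let $p_m$ be the empirical law of the first $m$ terms of an i.i.d.\ sequence $(Y_k)$ with law $P$. For deterministic $v\in[-1,1]^\Sset$, $\beta\in(0,1/10]$ and $u>0$,
\[
\PP\Big(\sup_{m\ge1}\beta m\,\dev_\beta(p_m,P;v)>u\Big)\le4\rme^{-u}\,.
\]
\end{lemma}
\begin{proof}
Put $f=v-Pv$ and $\varsigma^2=P(f^2)$, so that $|f|\le2$. We have $\rme^y\le1+y+y^2$ for $|y|\le1$. For $y\in[0,1]$ we also have $\rme^y\le1+2y$ and $\rme^{-y}\le1-y/2$. Hence
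\[
P\rme^{\pm\beta f}\le\rme^{\beta^2\varsigma^2},\qquad P\rme^{f^2/4}\le\rme^{\varsigma^2/2},\qquad P\rme^{-f^2/4}\le\rme^{-\varsigma^2/8}\,.
\]
Apply Ville's inequality to the four associated supermartingales. With probability at least $1-4\rme^{-u}$, for all $m$ and with $z=u/(\beta m)$,
\[
|p_mf|\le\beta\varsigma^2+z,\qquad \varsigma^2/2-4\beta z\le p_m(f^2)\le2\varsigma^2+4\beta z\,.
\]
The first two inequalities in \eqref{eq:dev} follow. For the third, use $(p_mf)^2\le2|p_mf|$ to get
\[
\Var_{p_m}(v)\ge(1/2-2\beta)\varsigma^2-(2+4\beta)z\ge\varsigma^2/4-5z/2\,,
\]
and multiply by $4\beta$.
\end{proof}

Finally, we convert a drift inequality into a pathwise bound without losing a logarithm of the horizon.
\begin{lemma}
\label{lem:count}
Let $Z_t\in[0,1]$ and $\xi_t\ge0$ be adapted, with $Z_t\le\xi_t+\gamma\PE_tZ_{t+1}$ for all $t$. For any $\delta'\in(0,1)$, with probability at least $1-\delta'$,
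\[
(1-\gamma)\sum_{t\ge0}Z_t\le4\sum_{t\ge0}\xi_t+2\log(2/\delta')\,.
\]
\end{lemma}
\begin{proof}
Since $1/\gamma\ge2-\gamma$, we have $\PE_tZ_{t+1}\ge(Z_t-\xi_t)_+/\gamma\ge(2-\gamma)Z_t-2\xi_t$. As $1\le2-Z_t\le2$, it follows that
\[
\PE_t[2-Z_{t+1}]\le(2-Z_t)\exp\{2\xi_t-(1-\gamma)Z_t/2\}\,.
\]
Thus $(2-Z_t)\exp\big(\sum_{k<t}\{(1-\gamma)Z_k/2-2\xi_k\}\big)$ is a nonnegative supermartingale whose initial value is at most $2$. Apply Ville's inequality and let $t\to\infty$.
\end{proof}

\section{Constants}
\label{app:const}
We have not tried to optimize the numerical values in Table~\ref{tab:const}.
\begin{table}[!ht]
\centering
\begin{tabular}{lll}
\hline
\textbf{Parameter} & \textbf{Role} & \textbf{Used in}\\
\hline
$L=\log(64X^2/\delta)$ & Confidence level for $\Vs$ & Lemma~\ref{lem:good}\\
$\kappa=2^{-14}$ & Weight of the absorbed variance & Lemma~\ref{lem:error}\\
$J=\lceil\log_2(1/\eps)\rceil$, $\beta_j=2^{j-J}\kappa$ & Grid of variance weights & Lemma~\ref{lem:budget}\\
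$\ell=100+\lceil4\log_2(X\tau L/\eps)\rceil$, $\bar m=2^\ell$ & Top level & Lemma~\ref{lem:budget}\\
$\lambda=8(4\ell^2+L)/\kappa$ & Threshold of the test & Lemma~\ref{lem:restart}\\
\hline
\end{tabular}
\caption{Parameters of the algorithm.}
\label{tab:const}
\end{table}

\end{document}
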